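# Hessian descent by Lanczos steps: an elementary proof of Subag's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Subag proved that following directions of nearly minimal Hessian curvature in a spherical spin glass reaches the energy $-\int_0^q\sqrt{\nu''}$ on every sphere of radius $\sqrt{Nq}$, and that such directions can be found in time linear in the size of the input. His proof controls the spectrum of the Hessian at all points of the ball at once. We show that this is unnecessary. If the directions are computed by Lanczos steps, each orthogonalized against all earlier ones, then the curvature of each direction is exactly a linear combination of independent Gaussian and $\chi$ variables. This gives a short, self-contained proof of the full theorem that uses no eigenvalue estimates. The algorithm is deterministic and the constants are explicit.

## 1. The theorem

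Let $\nu(q)=\sum_{p\ge2}\gamma_p^2q^p$ be a nonzero mixture, with $\gamma_p\ge0$ decaying exponentially. Let $J^{(p)}$ be independent $p$-linear forms on $\mathbb R^N$ with i.i.d. standard Gaussian coefficients. We rescale the usual Hamiltonian $H_N$ to the unit ball:

$$
h(x)=\frac{H_N(\sqrt N x)}{N}=\frac1{\sqrt N}\sum_{p\ge2}\gamma_pJ^{(p)}(x,\dots,x),
\qquad \mathbb E\,h(x)h(y)=\frac{\nu(x\cdot y)}N. \tag{1}
$$

Put $\rho(q)=\sqrt{\nu''(q)}$ and $\mathcal E(q)=\int_0^q\rho(r)\,dr$. Fix $\epsilon>0$ and an integer $k\ge1$, and write $\rho_j=\rho(j/k)$.

Unit vectors $v_0,\dots,v_{k-1}$ are *admissible* if $v_j\perp x_j$ for all $j$, where $x_j=k^{-1/2}\sum_{i<j}v_i$. They define a path with $|x(q)|^2=q$ by

$$
x(j/k+\tau)=x_j+\sqrt\tau\,v_j,\qquad 0\le\tau\le1/k .
$$

The direction $v_j$ is *good* if

$$
v_j\cdot\nabla h(x_j)\le0
\qquad\text{and}\qquad
v_j\cdot\nabla^2h(x_j)v_j\le-2\rho_j+\epsilon. \tag{2}
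$$

All derivatives are Euclidean. Since $v_j\perp x_j$, these are exactly the conditions that Subag [1] writes with the projected gradient and Hessian of $H_N$. Define

$$
R=4\sum_{p\ge2}p^4\gamma_p,\qquad
\eta=\frac\epsilon2+\frac{3R}{\sqrt k},\qquad
m=\Big\lceil\frac{5\rho(1)}{\epsilon}\Big\rceil .
$$

**Theorem 1.**

1. *With probability at least $1-e^{-N}$, every admissible sequence in which $v_1,\dots,v_{k-1}$ are good satisfies*
$$h(x(q))\le-\mathcal E(q)+\eta\qquad\text{for all }q\in[0,1].$$
2. *Let $D=\deg\nu<\infty$ and $N\ge2km^2$. There is a deterministic algorithm that takes the disorder coefficients as input, uses $O_D(kN^D+kmN^2)$ operations, and outputs an admissible sequence. With probability at least $1-2km\,e^{-N/(8m^2)}$, all of $v_0,\dots,v_{k-1}$ are good.*

The operations are real arithmetic, comparisons and square roots.

This contains the main theorem of [1] (Theorem 4 on arXiv, Theorem 1.4 in the journal). Indeed, $\eta\to0$ as $\epsilon\to0$ and $k\to\infty$, and the cost is at most $C'N^D$. Both failure probabilities are at most $e^{-CN}$, with $C=1/(16m^2)$, once also $N\ge16m^2\log(2km)$. Smaller $N$ only affect the constants; see Section 4.

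### Previous proofs

The difficulty is Part 2. At a fixed point the projected Hessian is a GOE matrix, but $x_j$ depends on the disorder.

Subag [1] handles this by proving that the Hessian has order $N$ eigenvalues near its lower edge at every point of the ball. He combines:

- the speed-$N^2$ large deviation principle of Ben Arous and Guionnet [2];
- derivative and Lipschitz estimates from [3];
- a net of the ball, with eigenvalue perturbation and interlacing;
- a uniform bound on the spectral radius, and an analysis of power iteration from a random start.

Ho [4] extends the result to log-Sobolev disorder. That proof replaces the large deviation principle by the moment method and concentration, and keeps the same strategy.

Incremental message passing [5, 6] reaches the same final energy. Its analysis rests on state evolution, and it does not address the directions in (2).

### What is new

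Our proof of Part 2 uses none of the ingredients just listed. It also needs no semicircle law and no concentration of spectral statistics.

The idea is to keep all points and all query vectors in one growing subspace $V$. Gradients at points of $V$, and Hessians there applied to vectors of $V$, reveal nothing about the Hessian on $V^\perp\times V^\perp$. So moving the base point inside $V$ changes the law of the Lanczos coefficients only through the scale factor $\rho$.

Part 1 is Subag's Taylor argument. We prove directly the one derivative bound it needs. Sections 2 and 3 contain the entire proof.

The tools are classical. The law of the Lanczos coefficients of a single GOE matrix is due to Trotter [7]; see also [8]. Lemma 2 below is the Gaussian conditioning principle used in [9, 10]. Related uses of adapted orthonormal bases appear in [11, 12] and, for the Sherrington–Kirkpatrick model, in [13]. To my knowledge, the exact law (5) along a moving base point, and the resulting proof of Subag's theorem, are new.

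We use two standard tail bounds. Let $Z$ be standard normal, and let $\chi_\ell$ be the norm of a standard Gaussian vector in $\mathbb R^\ell$. For $\lambda\ge0$,

$$
\mathbb P(|Z|\ge\lambda)\le e^{-\lambda^2/2},\qquad
\mathbb P(\chi_\ell\le\sqrt\ell-\lambda)\le e^{-\lambda^2/2}. \tag{3}
$$

The second follows from Chernoff's bound $\mathbb P(\chi_\ell\le\theta\sqrt\ell)\le(\theta^2e^{1-\theta^2})^{\ell/2}$, for $0<\theta\le1$, together with $\log\theta\le\theta-1$.

## 2. Proof of Part 2

### The algorithm

We build orthonormal vectors $u_1,\dots,u_{km+1}$; note that $km+1\le N$. Let $V_t=\operatorname{span}(u_1,\dots,u_t)$, with $V_0=\{0\}$. Let $P_t$ be the orthogonal projection onto $V_t^\perp$, and let $I_j=\{jm+1,\dots,jm+m\}$.

Start with $x_0=0$ and $u_1=e_1$. For $j=0,\dots,k-1$:

1. Compute $g_j=\nabla h(x_j)$ and $A_j=\nabla^2h(x_j)$.
2. For $t\in I_j$ in increasing order, set
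$$\alpha_t=u_t\cdot A_ju_t,\qquad \beta_t=|P_tA_ju_t|,\qquad u_{t+1}=-P_tA_ju_t/\beta_t .$$
If $\beta_t=0$, let $u_{t+1}$ be the first nonzero vector $P_te_i$, normalized.
3. Set $v_j=m^{-1/2}\sum_{t\in I_j}u_t$, and reverse its sign if $v_j\cdot g_j>0$. Set $x_{j+1}=x_j+v_j/\sqrt k$.

The $v_j$ are orthonormal, hence admissible. The first inequality in (2) holds by the choice of sign.

Step 1 costs $O_D(N^D)$ operations, by differentiating each monomial. Each pass through Step 2 costs $O(N^2)$, and Step 3 costs $O(mN)$. This gives the stated running time.

It remains to prove the second inequality in (2).

### The law of the coefficients

The following lemma says that, to check that a linear measurement is independent of the past, we may compute covariances as if all choices made so far were deterministic.

**Lemma 2.** *Let $J$ be a finite-dimensional standard Gaussian vector. Let $Y_t=L_tJ$ and $\mathcal F_t=\sigma(Y_1,\dots,Y_t)$, where the matrix $L_t$ is $\mathcal F_{t-1}$-measurable. Let $K$ be an $\mathcal F_t$-measurable matrix with $KL_s^{\mathsf T}=0$ for all $s\le t$. Then, given $\mathcal F_t$, the vector $KJ$ has law $\mathcal N(0,KK^{\mathsf T})$.*

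*Proof.* Let $Q_t$ be the orthogonal projection onto $\bigcap_{s\le t}\ker L_s$, with $Q_0=I$. The observations $Y_1,\dots,Y_t$ determine $(I-Q_t)J$. Since $K=KQ_t$, it suffices to show that $Q_tJ\sim\mathcal N(0,Q_t)$ given $\mathcal F_t$.

This holds for $t=0$. Assume it for $t-1$ and condition on $\mathcal F_{t-1}$, which fixes $L_t$, $Q_{t-1}$ and $Q_t$. Put $G=Q_{t-1}J$. Then $Q_tJ=Q_tG$, and $Y_t$ equals $L_tG$ plus a known vector. These two vectors are jointly Gaussian with cross-covariance $L_tQ_t=0$, so they are independent. Conditioning further on $Y_t$ therefore leaves $Q_tJ\sim\mathcal N(0,Q_t)$. ∎

Differentiating (1) twice in $x$ gives

$$N\,\mathbb E[\partial_a\partial_bh(x)\,h(y)]=\nu''(x\cdot y)(a\cdot y)(b\cdot y).$$

Now differentiate in $y$. Whenever $a,b\perp y$, for arbitrary $c,d$ we obtain

$$
\begin{aligned}
\mathbb E[\partial_a\partial_bh(x)\,\partial_dh(y)]&=0,\\
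\mathbb E[\partial_a\partial_bh(x)\,\partial_c\partial_dh(y)]&=\frac{\nu''(x\cdot y)}N\big[(a\cdot c)(b\cdot d)+(a\cdot d)(b\cdot c)\big].
\end{aligned}\tag{4}
$$

Apply Lemma 2 with $J$ the vector of all disorder coefficients, and with

$$Y_t=(g_j,\,A_ju_t)\qquad\text{for }t\in I_j .$$

The earlier observations determine $x_j$ and $u_1,\dots,u_t$. Once these are fixed, $Y_t$ is linear in $J$, as the lemma requires.

Consider the vector $P_{t-1}A_ju_t$. Its coordinates are $\partial_a\partial_bh(x_j)$, where $a=u_t$ and $b=P_{t-1}e_i$ both lie in $V_{t-1}^\perp$. Every coordinate of $Y_1,\dots,Y_{t-1}$ has the form $\partial_dh(y)$ or $\partial_c\partial_dh(y)$ with $y,c\in V_{t-1}$, because $x_0,\dots,x_j\in V_{jm}\subseteq V_{t-1}$. By (4), all covariances between these two families vanish when the points and directions are held fixed.

Hence, given $\mathcal F_{t-1}$, the vector $P_{t-1}A_ju_t$ is centered Gaussian. By (4) with $x=y=x_j$ and $a=c=u_t$, its covariance is

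$$
\frac{\rho_j^2}N\big(P_{t-1}+u_tu_t^{\mathsf T}\big)=\frac{\rho_j^2}N\big(2u_tu_t^{\mathsf T}+P_t\big).
$$

Its component along $u_t$ is $\alpha_t$, and its component in $V_t^\perp$ has norm $\beta_t$. Therefore

$$
\alpha_t\overset d=\rho_j\sqrt{2/N}\;Z,\qquad
\beta_t\overset d=\rho_j\,\chi_{N-t}/\sqrt N\qquad(t\in I_j). \tag{5}
$$

The two components are conditionally independent and these laws do not depend on the past. So all the $\alpha_t$ and $\beta_t$ are independent, although we need only their marginals.

### The curvature of $v_j$

For $t\in I_j$ we have $P_tA_ju_t=-\beta_tu_{t+1}$. So for $r>t$, the entry $u_r\cdot A_ju_t$ equals $-\beta_t$ if $r=t+1$, and is zero otherwise. Since $A_j$ is symmetric,

$$
v_j\cdot A_jv_j=\frac1m\sum_{t=jm+1}^{jm+m}\alpha_t-\frac2m\sum_{t=jm+1}^{jm+m-1}\beta_t. \tag{6}
$$

Since $t\le km\le N/(2m)$, we have $\sqrt{N-t}\ge\sqrt N\,(1-\frac1{2m})$. By (3) and (5), each of the $2km$ inequalities

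$$
\alpha_t\le\rho_j/m,\qquad\beta_t\ge\rho_j(1-1/m)\qquad(0\le j<k,\ t\in I_j)
$$

fails with probability at most $e^{-N/(8m^2)}$. When they all hold, (6) gives, for every $j$,

$$
v_j\cdot A_jv_j\le\rho_j\Big(\frac1m-2\Big(1-\frac1m\Big)^2\Big)\le-2\rho_j+\frac{5\rho_j}m\le-2\rho_j+\epsilon .
$$

This proves Part 2. ∎

## 3. Proof of Part 1

Here the mixture may be infinite. Let $\|J^{(p)}\|$ be the maximum of $|J^{(p)}(y_1,\dots,y_p)|$ over unit vectors.

By comparing volumes, the unit sphere has a $\frac1{2p}$-net with at most $(1+4p)^N\le e^{(2p-1)N}$ points. Moving the $p$ arguments to the net one at a time changes the value of $J^{(p)}$ by at most $\frac12\|J^{(p)}\|$. So $\|J^{(p)}\|$ is at most twice the maximum of $|J^{(p)}|$ over $p$-tuples from the net. Each value of $J^{(p)}$ at unit vectors is standard normal, so (3) gives

$$
\mathbb P\big(\|J^{(p)}\|>4p\sqrt N\big)\le e^{p(2p-1)N}e^{-2p^2N}=e^{-pN}.
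$$

Since $\sum_{p\ge2}e^{-pN}\le e^{-N}$, with probability at least $1-e^{-N}$ we have

$$
\|J^{(p)}\|\le4p\sqrt N\qquad\text{for all }p\ge2. \tag{7}
$$

Work on this event. The series (1) may then be differentiated term by term. For $i\le3$, an $i$-th directional derivative of $J^{(p)}(x,\dots,x)$ is a sum of at most $p^3$ values of $J^{(p)}$. Hence $|\partial_v^ih(x)|\le R$ whenever $|x|\le1$ and $|v|=1$.

If $v_j$ is good and $0\le\tau\le1/k$, Taylor's theorem gives

$$
h(x_j+\sqrt\tau\,v_j)-h(x_j)\le\tau\Big(-\rho_j+\frac\epsilon2+\frac R{6\sqrt k}\Big). \tag{8}
$$

For $j=0$ and any $v_0$, the left side is at most $R\tau/2$, because $\nabla h(0)=0$. As $\rho_0\le\rho(1)\le R$, inequality (8) holds for $j=0$ after adding $3R/(2k)$ to its right side.

Since $\rho$ is nondecreasing, $\int_0^q\rho_{\lfloor kr\rfloor}\,dr\ge\mathcal E(q)-\rho(1)/k$. Summing (8) along the path, starting from $h(0)=0$, we get

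$$
h(x(q))\le-\mathcal E(q)+\frac Rk+\frac\epsilon2+\frac R{6\sqrt k}+\frac{3R}{2k}\le-\mathcal E(q)+\eta .
$$

This completes the proof of Theorem 1. ∎

## 4. Remarks on scope

**Ground states.** For every mixture and every $q$, almost surely

$$\limsup_{N\to\infty}\ \min_{|x|^2=q}h(x)\le-\mathcal E(q).$$

This is Corollary 5 of [1] (arXiv numbering). For finite mixtures it follows from Theorem 1 and the Borel–Cantelli lemma. In general, truncate at degree $D$. On the event (7) this changes $h$ by at most $4\sum_{p>D}p\gamma_p$, and the truncated $\mathcal E$ converges to $\mathcal E$ as $D\to\infty$.

When $(\nu'')^{-1/2}$ is concave on $(0,1]$, Chen and Sen [14, Proposition 2] show, after rescaling the sphere, that the limiting minimum equals $-\mathcal E(q)$. So in the full-RSB case the path follows the ground states. As in [1], this identification is quoted, and it plays no role in Theorem 1.

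**Small dimensions.** The proof in [1] is written for large $N$, and for $N=1<k$ no admissible sequence exists. Any finite set of dimensions $N\ge2$ can be absorbed into the constant $C$, because it suffices to succeed there with positive probability.

To do so, output a fixed admissible sequence with $e_1\cdot v_j>0$ for all $j$. One is obtained by working in a plane containing $e_1$, taking $v_0$ generic, and choosing signs. Let $p$ be the lowest degree in $\nu$ and let $L$ be large. All these directions are good whenever the coefficients of $h$ are close enough to those of $-L(e_1\cdot x)^p$, which has positive probability.

**The uniform spectral lemma.** We bypass Lemma 3 of [1], which describes the Hessian at every point and has other uses. We neither use it nor reprove it.

## 5. A variant with an exact law for the energy

This section is not needed for Theorem 1. If one wants a point of low energy and does not insist on (2), the base point can be moved after every query. Then even Section 3 becomes unnecessary. The resulting algorithm is a Gram–Schmidt counterpart of incremental message passing [5, 6].

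Let $\deg\nu<\infty$, $1\le n\le N$ and $q_t=t/n$. Start with $z_0=0$ and $u_1=e_1$. With $V_t$ and $P_t$ defined from the $u_t$ as before, set

$$
z_t=z_{t-1}+\frac{u_t}{\sqrt n}\quad(1\le t\le n),\qquad
u_{t+1}=-\frac{P_t\nabla h(z_t)}{|P_t\nabla h(z_t)|}\quad(1\le t<n).
$$

A zero denominator is handled as in Section 2. Note that $|z_t|^2=q_t$.

**Proposition 3.** *With independent variables on the right,*

$$
\sqrt N\,h(z_n)\overset d=-\sum_{t=1}^{n-1}\sqrt{\frac{\nu'(q_t)-\nu'(q_{t-1})}n}\;\chi_{N-t}
+\Big(\nu(1)-\frac1n\sum_{t=1}^{n-1}\nu'(q_t)\Big)^{1/2}Z .
$$

*In particular, $\mathbb E\,h(z_n)\le-\sqrt{1-n/N}\;\mathcal E(1-1/n)$.*

*Proof.* Apply Lemma 2 with $Y_t=(h(z_t),\nabla h(z_t))$. Define

$$
r_t=h(z_t)-h(z_{t-1})-(z_t-z_{t-1})\cdot\nabla h(z_{t-1}),\qquad
w_t=P_t\big(\nabla h(z_t)-\nabla h(z_{t-1})\big).
$$

Hold the points and directions fixed, and write $\theta=z_{t-1}\cdot y$ and $\delta=(z_t-z_{t-1})\cdot y$. By (1),

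$$
N\,\mathbb E[r_th(y)]=\nu(\theta+\delta)-\nu(\theta)-\nu'(\theta)\delta,\qquad
N\,\mathbb E[w_th(y)]=\big(\nu'(\theta+\delta)-\nu'(\theta)\big)P_ty .
$$

On $V_{t-1}$ we have $\delta=0$ and $P_ty=0$, so both expressions vanish there together with their first derivatives in $y$. Thus $(r_t,w_t)$ is uncorrelated with all earlier observations. By Lemma 2, it is centered Gaussian given $\mathcal F_{t-1}$.

Its covariance matrix therefore equals its cross-covariance with $(h(z_t),P_t\nabla h(z_t))$. Evaluating and differentiating the two expressions at $y=z_t$ shows that $r_t$ and $w_t$ are conditionally independent, with

$$
N\operatorname{Var}r_t=\nu(q_t)-\nu(q_{t-1})-\frac{\nu'(q_{t-1})}n,\qquad
N\operatorname{Cov}w_t=\big(\nu'(q_t)-\nu'(q_{t-1})\big)P_t .
$$

The conditional law of $(r_t,|w_t|)$ does not depend on the past, so all the $r_t$ and $|w_t|$ are independent.

By construction $\nabla h(z_{t-1})\in V_t$, so $w_t=P_t\nabla h(z_t)$. Telescoping gives

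$$h(z_n)=\sum_{t=1}^nr_t-\frac1{\sqrt n}\sum_{t=1}^{n-1}|w_t|,$$

which is the stated law. The bound on the mean follows from $\mathbb E\chi_\ell\ge\sqrt{\ell-1}$ and the Cauchy–Schwarz inequality $\int_{q_{t-1}}^{q_t}\rho\le\sqrt{(\nu'(q_t)-\nu'(q_{t-1}))/n}$. ∎

## References

1. E. Subag, *Following the ground states of full-RSB spherical spin glasses*, Comm. Pure Appl. Math. 74 (2021); arXiv:1812.04588.
2. G. Ben Arous and A. Guionnet, *Large deviations for Wigner's law and Voiculescu's non-commutative entropy*, Probab. Theory Related Fields 108 (1997).
3. G. Ben Arous, E. Subag and O. Zeitouni, *Geometry and temperature chaos in mixed spherical spin glasses at low temperature: the perturbative regime*, Comm. Pure Appl. Math. 73 (2020).
4. F.-H. Ho, *Hessian descent for spherical spin glasses with uniform log-Sobolev disorder*, arXiv:2504.10625.
5. A. Montanari, *Optimization of the Sherrington–Kirkpatrick Hamiltonian*, FOCS 2019.
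6. A. El Alaoui, A. Montanari and M. Sellke, *Optimization of mean-field spin glasses*, Ann. Probab. 49 (2021); arXiv:2001.00904.
7. H. F. Trotter, *Eigenvalue distributions of large Hermitian matrices; Wigner's semi-circle law and a theorem of Kac, Murdock, and Szegő*, Adv. Math. 54 (1984).
8. I. Dumitriu and A. Edelman, *Matrix models for beta ensembles*, J. Math. Phys. 43 (2002).
9. E. Bolthausen, *An iterative construction of solutions of the TAP equations for the Sherrington–Kirkpatrick model*, Comm. Math. Phys. 325 (2014).
10. M. Bayati and A. Montanari, *The dynamics of message passing on dense graphs, with applications to compressed sensing*, IEEE Trans. Inform. Theory 57 (2011).
11. Y. M. Lu, *Householder Dice: a matrix-free algorithm for simulating dynamics on Gaussian and random orthogonal ensembles*, arXiv:2101.07464.
12. F. Benning, *A distributional view of high dimensional optimization*, arXiv:2507.16315.
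13. D. Herman, S. Chakrabarti, J. L. Kim and G. Ozgul, *A fully polynomial approximation algorithm for the Sherrington–Kirkpatrick model*, arXiv:2611.05446.
14. W.-K. Chen and A. Sen, *Parisi formula, disorder chaos and fluctuation for the ground state energy in the spherical mixed $p$-spin models*, Comm. Math. Phys. 350 (2017).
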